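# Fair splitting of colored paths by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishahi and Meunier proved that one can remove one vertex of each color from a vertex-colored path and split the remaining vertices fairly into two independent sets. The known proofs deduce this from the octahedral Tucker lemma or from the chromatic number of stable Kneser graphs. We give a short proof that uses no outside result. It counts the edges of an explicit bipartite graph modulo 2. When all color classes have odd size, it also shows that the number of alternating fair splittings, taken as unordered pairs, is odd.

## 1. Introduction

**Theorem 1** (Alishahi and Meunier [2]). *Let the vertex set of a path be partitioned into nonempty sets $V_1,\dots,V_m$. Then there are two disjoint independent sets $S_1,S_2$ that cover all vertices but one in each $V_j$, have sizes differing by at most one, and satisfy*
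$$|S_i\cap V_j|\ \ge\ \frac{|V_j|}{2}-1\qquad\text{for all } i\in\{1,2\},\ j\in[m].$$

### Previous proofs

Aharoni et al. [1] conjectured a version with a single independent set. They proved two weakenings of their conjecture, one from the Borsuk–Ulam theorem and one from Schrijver's theorem on stable Kneser graphs. I know of two proofs of Theorem 1.

- Alishahi and Meunier [2] apply the octahedral Tucker lemma. Their labeling of sign vectors combines the length of a longest alternating subsequence, an extremal parameter, the last overfull or exactly halved class, and a tie-breaking rule.
- Black, Cetin, Frick, Pacun and Setiabrata [3] use the chromatic number of stable Kneser graphs. They first treat classes of odd size, then pass to the general case by padding the path and checking the balance condition. For cycles with odd classes, they also give a proof from a non-embeddability theorem of Sarkaria.

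Both proofs are reductions to a theorem of Borsuk–Ulam type. Haviv [8], who showed that the associated search problem on cycles is PPA-complete, remarks that all known proofs of this theorem and its variants are based on tools from topology. Tucker's lemma does have combinatorial proofs [7], so the argument of [2] can be made self-contained by adding one of them to the reduction.

### What is new

We replace both the reduction and the theorem it invokes by a single count. There is no labeling, triangulation, chain of sign vectors or extremal choice. The only principle used is that the two sides of a bipartite graph have the same degree sum. Section 2 is the entire proof.

The count gives a parity statement, Theorem 2, which is stronger than what Theorem 1 needs. For a partition into triples, this is the parity fact behind the cycle-plus-triangles theorem of Fleischner and Stiebitz [6], in the form given by Petrov [10]. I have not seen the general statement elsewhere.

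### Borrowed ideas

Counting alternating objects modulo 2, one dimension at a time, while pairing each object with its negative, goes back to Ky Fan [5]. Claim A below is the usual deletion observation in such arguments; for faces of the cube it also appears in [4, Lemma 3.2]. Meunier [9] used a cubical theorem of Ky Fan to split necklaces constructively. The device of setting aside one vertex of an even class appears in [1].

## 2. The proof

Number the vertices $1,\dots,n$ along the path. All vectors below lie in $\{-1,0,+1\}^n$, and we write $x(W)=\sum_{v\in W}x_v$.

Call $x$ **standard** if its nonzero entries, from left to right, read $+1,-1,+1,-1,\dots$. The zero vector counts as standard. Call $x$ **alternating** if $x$ or $-x$ is standard.

**Theorem 2.** *Let $W_1,\dots,W_m$ be pairwise disjoint subsets of $[n]$, each of odd size. Then the number of standard vectors $x$ with exactly $m$ zeros and with $x(W_1)=\dots=x(W_m)=0$ is odd.*

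The sets $W_j$ need not cover $[n]$.

**Proof.** Call a vector $x$, alternating or not, **$k$-fair** if it has exactly $k$ zeros and $x(W_j)=0$ for all $j\le k$. A sum of an odd number of terms $\pm1$ is odd, so

$$\text{a $k$-fair vector has one zero in each of $W_1,\dots,W_k$ and no other zero.}\tag{$*$}$$

Let $N_k$ be the number of standard $k$-fair vectors. Since $N_0=1$, it suffices to show that $N_k\equiv N_{k-1}\pmod 2$ for $1\le k\le m$. Put
$$X=\{\text{standard vectors with exactly $k$ zeros}\},\qquad Y=\{\text{$(k-1)$-fair vectors $y$ with } y(W_k)>0\}.$$
Join $x\in X$ to $y\in Y$ if $x$ is obtained from $y$ by *erasing* one nonzero entry, that is, changing it to $0$.

**Claim A.** *A vector $y\in Y$ has degree $1$ if it is alternating, and degree $0$ or $2$ otherwise.*

Consider the sequence of nonzero entries of $y$, which is nonempty. If it alternates, exactly one erasure makes $y$ standard: erase the last term if the sequence starts with $+1$, and the first term if it starts with $-1$. Otherwise, fix two equal consecutive terms. One of these two must be erased, and both choices leave the same sequence. So both choices work or neither does.

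**Claim B.** *A vector $x\in X$ has degree $1$ if it is $k$-fair, and degree $0$ or $2$ otherwise.*

If $x$ is $k$-fair, then by $(*)$ its only neighbor is obtained by writing $+1$ at its zero in $W_k$. Now suppose that $x$ is not $k$-fair and has a neighbor $y$. Let $v$ be the position where they differ.

*Case 1: $v\in W_j$ for some $j<k$.* Then $x$ has exactly two zeros in $W_j$, and $x(W_j)=-y_v$. A neighbor has sum $0$ on $W_j$, so it must be obtained by writing $y_v$ at one of these two zeros. Both resulting vectors lie in $Y$, since they have the same sum as $y$ on every $W_i$. So $x$ has degree $2$.

*Case 2: $v\notin W_1\cup\dots\cup W_{k-1}$.* By $(*)$, every neighbor of $x$ is nonzero at $v$. So the only other candidate is the vector $y'$ obtained from $y$ by reversing the sign at $v$. It is $(k-1)$-fair, and we check that $y'(W_k)>0$. If $v\notin W_k$, then $y'(W_k)=y(W_k)>0$. If $v\in W_k$, then $x(W_k)=y(W_k)-y_v$ is even and nonnegative, because $y(W_k)$ is odd and positive. It is also nonzero, because $x$ is not $k$-fair. Hence $y'(W_k)\ge x(W_k)-1\ge 1$. So again $x$ has degree $2$.

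The degree sums of $X$ and $Y$ are equal. By the two claims, $N_k$ therefore has the same parity as the number of alternating vectors in $Y$.

That number is $N_{k-1}$. Indeed, every alternating $(k-1)$-fair vector $y$ has $y(W_k)\neq0$, by $(*)$. These vectors thus fall into pairs $\{y,-y\}$, and each pair contains exactly one standard vector and exactly one member of $Y$. $\qquad\blacksquare$

**Proof of Theorem 1.** Let $W_j=V_j$ if $|V_j|$ is odd, and let $W_j$ be $V_j$ minus any one vertex if $|V_j|$ is even. Since an odd number is not zero, there is a vector $x$ as in Theorem 2. Put
$$S_1=\{v: x_v=+1\},\qquad S_2=\{v: x_v=-1\}.$$
These disjoint sets alternate along the path, so they are independent and their sizes differ by at most one. By $(*)$, they miss exactly one vertex of each $V_j$. Finally, $x(W_j)=0$ gives $|x(V_j)|\le1$, and so
$$|S_i\cap V_j|=\frac{|V_j|-1\pm x(V_j)}{2}\ \ge\ \frac{|V_j|}{2}-1.\qquad\blacksquare$$

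## 3. Remarks

**An example.** Take $n=5$, $k=m=1$ and $W_1=\{1,3,5\}$. The only alternating vector in $Y$ is $({+}{-}{+}{-}{+})$. Its component in the bipartite graph is the path
$$({+}{-}{+}{-}{+}),\quad({+}{-}{+}{-}\,0),\quad({+}{-}{+}{-}{-}),\quad({+}{-}{+}\,0\,{-}),\quad({+}{-}{+}{+}{-}),\quad({+}{-}\,0\,{+}{-}).$$
The other end of this path is standard and $1$-fair.

**The refinements in [2] are retained.** Alishahi and Meunier observe that their two sets alternate along the path and satisfy $|S_i\cap V_j|\le|V_j|/2$. Our sets alternate by construction, and the upper bound follows from the equality in the last line of the proof. Their corollary for cycles follows too. If $n-m$ is even, the first and last nonzero entries of $x$ (if any) have opposite signs, so both sets remain independent when the path is closed into a cycle. If $n-m$ is odd, both of these entries are $+1$. Then $S_2$, which has size $\lfloor (n-m)/2\rfloor$, remains independent, and $S_1$ spans at most one edge.
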